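\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\weyl}{\mathbb W}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gB}{\mathfrak B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\spl}{\mathrm{SL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\go}{\mathrm{GO}}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\h}{\mathrm H}
\newcommand{\m}{\mathrm M}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Prg}{\mathrm{Prg}}
\newcommand{\IQF}{\mathrm{IQF}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\kb}{\overline k}
\newcommand{\Lb}{\overline L}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
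\newcommand{\bn}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the GIT stratification of the quintic case]
{On the GIT stratification of the space of quadruples of
quinary alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer calculations, of the theorem of
Tajima and Yukie on the strata and the rational orbits of
$(\gl_5\times\gl_4,\wedge^2\aff^5\otimes\aff^4)$ over a perfect field.
We also correct a miscount in its statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a perfect field. The subject of this paper is the
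prehomogeneous vector space
\begin{equation}
\label{eq:PV}
G=\gl_5\times\gl_4,\qquad V=\wedge^2\aff^5\otimes\aff^4 .
\end{equation}
Its non-zero unstable points are divided into the strata $S_\be$ of the
GIT (geometric invariant theory) stratification. Tajima and Yukie
\cite{TY3} found the non-empty strata and the rational orbits in each of
them. The answer involves the following sets.

\begin{defn}
\begin{itemize}
\item[(1)] $\Ex_n(k)=\h^1(k,\gS_n)$ consists of the continuous homomorphisms
$\mathrm{Gal}(\kb/k)\to\gS_n$, taken up to conjugacy.
\item[(2)] $\Prg_2(k)=\h^1(k,\pgl_2)$ consists of the $k$-forms of $\pgl_2$,
taken up to isomorphism.
\item[(3)] Let $Q_0=v_1v_4-v_2v_3$. Then $\IQF_4(k)$ consists of the groups
$\go(Q)^\circ$, with $Q$ a quaternary quadratic form, which are inner forms of
$\go(Q_0)^\circ$, taken up to isomorphism.
\end{itemize}
\end{defn}

\begin{thm}[Main Theorem]
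\label{thm:main}
Let $k$ be a perfect field.
\begin{itemize}
\item[(1)] Exactly $61$ strata $S_\be$ of \eqref{eq:PV} are non-empty.
\item[(2)] If $\operatorname{ch}(k)\ne2$, then for each of them
$G_k\backslash S_{\be\,k}$ is a single point {\upshape(SP)} or is in bijection
with $\Ex_2(k)$, $\Ex_3(k)$, $\Prg_2(k)$ or $\IQF_4(k)$.
These types occur with the following frequencies.
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & SP & $\Ex_2(k)$ & $\Ex_3(k)$ & $\Prg_2(k)$ & $\IQF_4(k)$\\
\hline
Number of strata & 42 & 13 & 3 & 2 & 1\\
\hline
\end{tabular}
\end{center}
\end{itemize}
\end{thm}

\begin{rem}
The Main Theorem of \cite{TY3} has $43$ and $12$ in place of $42$ and $13$.
This is a slip in the final count. Section 12 of that paper obtains
$\Ex_2(k)$ for the thirteen strata numbered
\[
5,\ 14,\ 15,\ 20,\ 35,\ 36,\ 37,\ 70,\ 106,\ 107,\ 108,\ 216,\ 256,
\]
in agreement with the table above. The two tables cannot both be right,
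since over a finite field of odd order the five types have $1,2,3,1,1$
elements. In all other respects Theorem \ref{thm:main} is the statement
of \cite{TY3}.
\end{rem}

The proof in \cite{TY3} starts from a list of $292$ candidates for $\be$,
found by computer in \cite{TY1}. It excludes $231$ of them one at a time.
For each of the other $61$ it constructs an invariant polynomial and
calculates the action of a unipotent group.

Over $\C$ there are $63$ orbits. This is due to Ozeki and to Kawanaka, who
used the fact that $V$ is a graded piece of the Lie algebra of type $E_8$
(see \cite{Oz}, \cite{Kaw}). Clarke and Premet \cite{CP} proved that the set
of non-empty strata of a representation defined over $\Z$ is independent of
the characteristic, so (1) can also be deduced from the theory over $\C$.
This does not give (2), because a stratum may break up into several orbits
in bad characteristic, and $3$ and $5$ are bad for $E_8$. Premet and Thomas
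\cite[Corollary 3.2.3]{PT} settle that question for adjoint representations
by comparing the number of strata with the number of orbits, which they take
from the known classification. We make the same comparison, but we use no
existing classification of the orbits of $V$ or of $E_8$, and no result of
\cite{CP}, \cite{PT}, \cite{TY1} or \cite{TY3}.

Our proof has three steps.
\begin{itemize}
\item[(a)] In every characteristic, the non-empty strata correspond to certain
subspaces spanned by weights, which we call balanced flats. They are Vinberg's
carrier algebras \cite{Vin}, the graded form of the Bala--Carter
parametrization \cite{BC}. In our case they are colored graphs on five
vertices, and we count them by hand.
\item[(b)] If $\operatorname{ch}(k)\neq2$, each stratum is one orbit over
$\kb$. We reduce this to an inequality for the fixed spaces of unipotent
elements. The inequality depends only on numbers of Jordan blocks, so it
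passes from $\C$ to $\kb$, except for one Jordan type in characteristic $3$
and one in characteristic $5$. This step replaces all the calculations
with unipotent groups in \cite{TY3}.
\item[(c)] For $36$ strata the rational orbits are isomorphism classes of
representations of a quiver, and one argument covers them all. The other $25$
lead to a short list of small spaces.
\end{itemize}
The only stratum-by-stratum work is Table \ref{tab:strata}, and each of its
rows is checked by a few additions.

The paper is organized as follows. Sections \ref{sec:notation} and
\ref{sec:git} fix the notation. In Section \ref{sec:flats} we classify the
balanced flats, and in Section \ref{sec:rat1} we treat the small spaces.
Sections \ref{sec:nonempty} and \ref{sec:empty} prove
Theorem \ref{thm:main} (1). Step (b) is carried out in
Section \ref{sec:geom}, and Section \ref{sec:rat2} completes the proof of
Theorem \ref{thm:main} (2).

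\section{Notation}
\label{sec:notation}

Varieties are identified with their sets of $\kb$-points, and a subscript $k$
denotes rational points. Stabilizers carry the reduced structure. Since $k$ is
perfect, the stabilizer of a rational point is then defined over $k$. If
$\mathcal G$ is a product of general linear groups and $w$ is a rational point
of a representation, then by \cite[I, \S5.4]{Se}
\begin{equation}
\label{eq:H1}
\mathcal G_k\backslash(\mathcal Gw)_k\cong\h^1(k,\mathcal G_w).
\end{equation}

Let $e_1,\dots,e_5$ and $f_1,\dots,f_4$ be the standard bases of $\aff^5$ and
$\aff^4$. Let $T\subset G$ be the diagonal torus and
$\weyl=\gS_5\times\gS_4$ the Weyl group. We write characters of $T$ as
$v=(a;b)=\sum a_i\vep_i+\sum b_l\eta_l\in\Z^9$. Let $\Phi$ be the set of roots
of $G$ and $\Gamma=\{\vep_i+\vep_j+\eta_l\mid i\ne j\}$ the set of weights of
$V$. We regard $\vep_i+\vep_j+\eta_l$ as an edge of \emph{color} $l$ joining
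the \emph{vertices} $i$ and $j$.

The torus $K=\{(tI_5,t^{-2}I_4)\}$ acts trivially on $V$. The character group
of $T/K$ is $\Lambda=\{(a;b)\in\Z^9\mid\sum a_i=2\sum b_l\}$. On
$\Lambda_\Q=\Lambda\otimes\Q$ we put
\[
\deg(a;b)=\sum b_l,\qquad
\lan v,v'\ran=v\cdot v'-(\deg v)(\deg v'),
\]
where $v\cdot v'$ is the standard inner product. The vectors
$\vep_{i+1}-\vep_i$, $\eta_{l+1}-\eta_l$ and $\vep_1+\vep_2+\eta_1$ form a basis
of $\Lambda$, and their Gram matrix is the Cartan matrix of $E_8$. So
$\Delta=\{v\in\Lambda\mid\lan v,v\ran=2\}$ is a root system of type $E_8$ with
this base. Its elements of degree $0$ and $1$ form $\Phi$ and $\Gamma$
respectively.

\section{Notation related to the GIT stratification}
\label{sec:git}

Let $G_\st=\spl_5\times\spl_4$ and
$\mathfrak t^*_\Q=\{(a;b)\in\Q^9\mid\sum a_i=\sum b_l=0\}$, with the standard
inner product. Restriction of characters to $T\cap G_\st$ is the orthogonal
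projection $\pi:\Q^9\to\mathfrak t^*_\Q$. For $v,v'\in\Lambda_\Q$ we have
\begin{equation}
\label{eq:pi}
\pi(v)\cdot\pi(v')=\lan v,v'\ran-\tfrac1{20}(\deg v)(\deg v').
\end{equation}

Let $\be\in\mathfrak t^*_\Q$. Let $Z_\be$ (resp.\ $W_\be$) be the sum of the
weight spaces of $V$ whose weights $\gamma$ satisfy
$\pi(\gamma)\cdot\be=\be\cdot\be$ (resp.\ $>\be\cdot\be$). A positive multiple
of $\be$ is a one parameter subgroup $\lambda_\be$ of $T$. It defines a
parabolic subgroup $P_\be=M_\be U_\be$, where $\lambda_\be$ centralizes $M_\be$
and contracts $U_\be$. A positive multiple of $\be$ is also a character of
$M_\be$, and $G_{\st,\be}$ is the identity component of its kernel in
$M_\be\cap G_\st$. Let $Z_\be^\sst$ be the set of points of $Z_\be$ at which
some homogeneous $G_{\st,\be}$-invariant polynomial of positive degree is
non-zero. We put
\[
Y_\be^\sst=Z_\be^\sst+W_\be,\qquad S_\be=GY_\be^\sst .
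\]
For $\be=0$ this gives $S_0=V^\sst$.

If $z\in Z_\be^\sst$, then $z$ is semi-stable for the diagonal torus of
$G_{\st,\be}$. So $\be$ lies in the convex hull of the $\pi(\gamma)$ with
$\gamma$ occurring in $z$, and is the point of this hull closest to the origin.
The strata are indexed by the set $\gB$ of non-zero vectors in a fixed Weyl
chamber which are closest points of convex hulls of subsets of $\pi(\Gamma)$.
Hence the non-empty strata correspond to the $\weyl$-orbits of vectors
$\be\neq0$ with $Z_\be^\sst\ne\emptyset$.

We use the general theorem of Kempf, Hesselink, Kirwan and Ness in the
following form \cite[Corollary 1.4]{TY0}.

\begin{thm}
\label{thm:KKN}
Over a perfect field $k$, the set $V_k$ is the disjoint union of $\{0\}$,
$V^\sst_k$ and the $S_{\be\,k}$ with $\be\in\gB$, and
$S_{\be\,k}\cong G_k\times_{P_{\be\,k}}Y^\sst_{\be\,k}$.
\end{thm}

\section{Flats}
\label{sec:flats}

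\subsection{Blocks and pieces}

Let $F\subset\Lambda_\Q$ be a subspace. Let $T_F\subset T$ be the subtorus on
which $F\cap\Lambda$ is trivial, $L_F$ its centralizer in $G$, and $V_F$ its
fixed space in $V$. The roots of $L_F$ are $\Phi\cap F$, the weights of $V_F$
are $\Gamma\cap F$, and $\Lb_F=L_F/T_F$ acts on $V_F$. For example,
\[
(M_\be,Z_\be)=(L_{F(\be)},V_{F(\be)}),\quad\text{where}\quad
F(\be)=\{v\mid\pi(v)\cdot\be=(\be\cdot\be)\deg v\}.
\]

The relations $\vep_i-\vep_j\in F$ and $\eta_l-\eta_m\in F$ divide the vertices
and the colors into \emph{blocks}, and $L_F$ is the product of the general
linear groups of the blocks. The space $V_F$ is a direct sum of \emph{pieces}
\[
\aff^X\otimes\aff^Y\otimes\aff^A\qquad\text{or}\qquad
\wedge^2\aff^X\otimes\aff^A ,
\]
where $X\neq Y$ are vertex blocks and $A$ is a color block. We call these the
edge $XY$ and the loop $XX$ of color $A$. The \emph{width} of the piece is
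$|X||Y|$ or $\binom{|X|}2$ respectively.

\begin{lem}
\label{lem:pieces}
\begin{itemize}
\item[(1)] Distinct pieces have distinct pairs of vertex blocks. Distinct pieces
of the same color share no vertex block and are not both loops.
\item[(2)] The simple roots of $L_F$ and the lowest weights of the pieces form
part of a base of $\Delta$, and hence part of a $\Z$-basis of $\Lambda$.
\item[(3)] $T_k$ contains elements which act on the pieces by arbitrarily
prescribed scalars in $k^\times$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Otherwise the difference of two weights would be congruent, modulo
$\Phi\cap F$, to a non-zero multiple of a root joining two different blocks.

(2) These vectors are the elements of degree $0$ and $1$ in the base of
$\Delta\cap F$ consisting of positive roots. For any subspace $F$, a base of
$\Delta\cap F$ extends to a base of $\Delta$
\cite[VI, \S1.7, Proposition 24]{Bou}.

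(3) By (2), an element of $T_k$ can take the value $1$ on $\Phi\cap F$ and
arbitrary values on the lowest weights.
\end{proof}

\begin{defn}
A \emph{flat} is a subspace $F$ spanned by elements of $\Gamma$. We put
$\delta(F)=\dim\Lb_F-\dim V_F$ and call $F$ \emph{balanced} if $\delta(F)=0$.
A point $x\in V_F$ is \emph{distinguished} for $F$ if $T_F$ is a maximal torus
of $G_x$. Equivalently, its stabilizer in $\Lb_F$ has unipotent identity
component.
\end{defn}

\begin{lem}
\label{lem:dist}
Let $F'$ be any subspace. Every $x\in V_{F'}$ is $L_{F'}$-conjugate to a point
which is distinguished for some flat $F\subset F'$.
\end{lem}

\begin{proof}
A maximal torus of $G_x$ containing $T_{F'}$ lies in $L_{F'}$, so after
conjugation it lies in $T$. Let $F$ be the span of the weights occurring in
$x$. Then $T_F$ fixes $x$ and contains this maximal torus, so the two are equal.
\end{proof}

\subsection{Balanced flats}

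We describe a flat by listing its pieces, with bars separating the color blocks.
The symbol $[\ \ ]^c$ indicates a color block of size $c>1$.

\begin{prop}
\label{prop:flats}
Every flat satisfies $\delta(F)\ge0$. Up to $\weyl$ there are exactly $63$
balanced flats, including $0$ and $\Lambda_\Q$.
\end{prop}

\begin{proof}
For a flat, the vectors of Lemma \ref{lem:pieces} (2) are a basis of $F$.
Therefore
\begin{equation}
\label{eq:delta}
\delta(F)=\sum_X(|X|^2-1)-\sum_Ag(A),\qquad
g(A)=1-|A|^2+\sum_{P\text{ of color }A}(\dim P-1),
\end{equation}
where $X$, $A$ and $P$ run over vertex blocks, color blocks and pieces.

\smallskip
\emph{Flats with $\Phi\cap F=\emptyset$.}
These are balanced by \eqref{eq:delta}. By Lemma \ref{lem:pieces},
$I=\Gamma\cap F$ is a simple graph in which edges of the same color are
disjoint, and $I\subset\Z^9$ is linearly independent modulo every prime.

Conversely, let $I\subset\Gamma$ have these properties and let $F$ be its span.
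Then $F\cap\Lambda=\Z I$, and $\lan\gamma,\gamma'\ran\le0$ for distinct
$\gamma,\gamma'\in I$. So $I$ is a base of $\Delta\cap F$, and the degree of a
root is its height. Hence $\Phi\cap F=\emptyset$ and $\Gamma\cap F=I$.

We count these graphs. A color is used at most twice. To a color used on two
edges $ij$, $i'j'$ we attach the vector $\vep_i+\vep_j-\vep_{i'}-\vep_{j'}$.
In a linear relation among the elements of $I$, the coefficients of each color
sum to zero. So the condition on $I$ is that the attached vectors be independent
modulo every prime. In particular, by the prime $2$, no two of them omit the
same vertex. Suppose that $m$ colors are used twice. We may then add any set of
at most $4-m$ further edges, each with its own color. We have $m\le3$, because
eight independent weights span $\Lambda_\Q$.

\begin{itemize}
\item[$m=0$.] There are $1+1+2+4+6=14$ graphs on five vertices with at most four
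edges.

\item[$m=1$.] We start from $12\;34$. Its symmetry group is dihedral of order
$8$. It permutes the other edges $13,23,24,14$ and $15,35,25,45$ like the sides
and the corners of a square. There are $1+2+6+10=19$ orbits of subsets with at
most three elements.

\item[$m=2$.] The four edges cover all five vertices and alternate in color, so
they form the path $12\;34\mid23\;45$. Its only non-trivial symmetry is the
reversal, which acts on the other edges by $13\leftrightarrow35$,
$14\leftrightarrow25$ and fixes $15$ and $24$. There are $1+4+9=14$ orbits of
subsets with at most two elements.

\item[$m=3$.] Up to reversal, the third pair is $14\;25$, $13\;25$ or $15\;24$.
The path has the attached vectors $d_1=(1,1,-1,-1,0)$ and $d_2=(0,1,1,-1,-1)$.
The first choice gives $(1,-1,0,1,-1)\equiv d_1+d_2 \pmod 3$ and is excluded.
The permutation $(1\,3\,4\,5)$ takes the second configuration to the third. The
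third gives $(1,-1,0,-1,1)$. Its first three coordinates and those of $d_1,d_2$
have determinant $\pm1$, so it is allowed. The only non-trivial symmetry is
again the reversal, and we get $1+2=3$ graphs.
\end{itemize}
The total is $14+19+14+3=50$.

\smallskip
\emph{Flats with $\Phi\cap F\neq\emptyset$.}
Call a piece \emph{wide} if its width is at least $2$. By
Lemma \ref{lem:pieces} (1), a color block $A$ of size $c$ carries at most two
pieces, and at most one wide piece. If it carries no wide piece, then
$g(A)\le-(c-1)^2$, and $g(A)=0$ when $c=1$. If it carries a wide piece of width
$n$, then $g(A)=c(n-c)$, plus $c-1$ if there is a second piece. A second piece
is possible only if $n=2$, or if the wide piece is a loop and the vertex blocks
have sizes $3,1,1$. Since $c\le4$, we get the following bounds.
\[
\begin{array}{c|c|c|c}
\text{sizes of vertex blocks}&\text{possible widths}\ge2&
\text{bound for }\sum g(A)&\sum(|X|^2-1)\\ \hline
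1,1,1,1,1&\text{none}&0&0\\
2,1,1,1&2,2,2&1+1+1&3\\
2,2,1&4,2,2&4+1+1&6\\
3,1,1&3,3,3&3+2+2&8\\
3,2&6,3&9+2&11\\
4,1&6,4&9+4&15\\
5&10&24&24
\end{array}
\]
Hence $\delta(F)\ge0$. Equality requires that every possible wide piece occur
and attain its bound, and that the remaining color blocks have size $1$. The
first row then gives $\Phi\cap F=\emptyset$, and four rows remain. Put
$X=\{1,2\}$, $Y=\{3,4\}$ and $Y'=\{3,4,5\}$.

For sizes $2,1,1,1$ the wide pieces are $X3$, $X4$, $X5$. At most one of them
shares its color with a second piece. Indeed, if $X5\;34$ and $X4\;35$ both
occurred, we would get $2(\vep_3-\vep_1)\in F$. The color block of a wide piece
has size $1$, or has size $2$ and carries a second piece. This leaves
\begin{gather}
X3\mid X4\mid X5\;\underline{34}\mid\underline{12}\;\underline{35},
\label{eq:F1}\\
[X3\;45]^2\mid X4\mid X5,
\label{eq:F2}
\end{gather}
where each underlined piece may be omitted.

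For sizes $2,2,1$ the color block of $XY$ has size $2$. The loop $34$ can only
have the color of $X5$, and the loop $12$ only that of $Y5$. If both occurred,
we would get $3(\vep_3-\vep_1)\in F$. For sizes $3,2$ the piece of width $6$
has a color block of size $3$, and no color is available for the loop $12$.
So these two rows give
\begin{gather}
[XY]^2\mid X5\;\underline{34}\mid Y5,
\label{eq:F3}\\
[XY']^3\mid Y'Y'.
\label{eq:F4}
\end{gather}
The last row gives $\Lambda_\Q$.

It remains to see that these configurations do come from flats. The weights in
\eqref{eq:F1}--\eqref{eq:F4}, with nothing omitted, have standard inner product
zero with
\begin{align*}
&(0,0,1,-2,-1;-1,2,1,0),&&(0,0,3,1,2;-3,-3,-1,-2),\\
&(0,0,1,1,2;-1,-1,-2,-3),&&(0,0,1,1,1;-1,-1,-1,-2)
\end{align*}
respectively. So their spans have exactly the stated blocks, and we have just
seen that no further piece is possible. By the linear independence in
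Lemma \ref{lem:pieces} (2), omitting underlined pieces gives flats with exactly
the remaining pieces. We obtain $8+1+2+1+1=13$ pairwise non-conjugate flats,
and $50+13=63$.
\end{proof}

\section{Rational orbits (1)}
\label{sec:rat1}

In this section $\operatorname{ch}(k)\ne2$. We treat the small spaces which will
appear as $Z_\be$. The methods are classical: pencils as in \cite{WY}, the
Castling transform \cite{SK}, and the conic attached to a net of quinary
alternating forms as in \cite{Yu} and \cite{TY3}.

An element of $\wedge^2\aff^5\otimes\aff^n$ is an alternating $5\times5$ matrix
of linear forms in $t_1,\dots,t_n$. Its five $4\times4$ Pfaffians are the
components of an equivariant quadratic map with values in $\wedge^4\aff^5$.

\begin{lem}
\label{lem:pfaff}
Suppose that the five Pfaffians of $x$ are linearly independent. If
$(g_1,g_2)\in\gl_5\times\gl_n$ fixes $x$ and $g_2$ is scalar, then
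$(g_1,g_2)=(sI_5,s^{-2}I_n)$ for some $s$.
\end{lem}

\begin{proof}
Multiplying by an element of this form, we may assume that $g_2=I_n$. The values
of the quadratic map span $\wedge^4\aff^5$, so $\wedge^4g_1=1$ and $g_1$ is
scalar. Since it fixes $x$, it is $\pm I_5$.
\end{proof}

Below, $\bn n,\bn n',\dots$ are the standard representations of distinct copies
of $\gl_n$. The group acting is the product of these copies and of one $\gl_1$
for each direct summand, which scales that summand. Twisting a summand by a
determinant therefore does not affect the orbits, and we drop the factors
$\gl_1$ which are redundant.

\begin{prop}
\label{prop:small}
Each of the following spaces has an open orbit, and the set of rational orbits
in it is as stated.
\[
\begin{array}{l|ll|ll}
\mathrm{SP}
&\mathrm{I.1}&\wedge^2\bn4
&\mathrm{I.2}&\wedge^2\bn4\oplus\bn4\otimes\bn2\\
&\mathrm{I.3}&\bn3\otimes\bn2\otimes\bn2'
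&\mathrm{I.4}&\bn3\otimes\bn2\otimes\bn4\\ \hline
\Ex_2(k)
&\mathrm{II.1}&\bn2\otimes\bn2'\otimes\bn2''
&\mathrm{II.2}&(\mathrm{II.1})\oplus\bn2\\
&\mathrm{II.3}&(\mathrm{II.1})\oplus\bn2\oplus\bn2'
&\mathrm{II.4}&(\mathrm{II.1})\oplus\bn2\otimes\bn2'''\\
&\mathrm{II.5}&(\mathrm{II.4})\oplus\bn2'''
&\mathrm{II.6}&\wedge^2\bn4\otimes\bn2\\
&\mathrm{II.7}&(\mathrm{II.6})\oplus\bn4\otimes\bn2'
&\mathrm{II.8}&\wedge^2\bn4\otimes\bn4'\\
&\mathrm{II.9}&(\mathrm{I.3})\oplus\wedge^2\bn3
&\mathrm{II.10}&(\mathrm{I.3})\oplus\wedge^2\bn3\otimes\bn2''\\ \hline
\Ex_3(k)
&\mathrm{III.1}&\bn3\otimes\bn3'\otimes\bn2
&\mathrm{III.2}&(\mathrm{III.1})\oplus\wedge^2\bn3\\ \hline
\Prg_2(k)
&\mathrm{IV.1}&\wedge^2\bn4\otimes\bn3\oplus\bn4
&\mathrm{IV.2}&\wedge^2\bn5\otimes\bn3\\ \hline
\IQF_4(k)
&\mathrm{V}&\wedge^2\bn4\otimes\bn3&&
\end{array}
\]
\end{prop}

\begin{proof}
We identify $\wedge^2\bn3$ with $\bn3^*$ and $\bn2$ with $\bn2^*$. If $\gl_m$
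acts only on a summand $N\otimes\bn m$, then a generic point of this summand,
modulo $\gl_m$, is an $m$-dimensional subspace of $N$. We may replace this
subspace by its annihilator (the Castling transform).

\smallskip
\emph{Cases} I.1--I.4.
In I.1 and I.2 a generic point gives a symplectic form, in I.2 together with a
non-degenerate plane. There is an adapted symplectic basis over $k$. In I.3 the
annihilator is a line spanned by an invertible $2\times2$ matrix, and all such
lines are equivalent over $k$. The Castling transform reduces I.4 to I.3.

\smallskip
\emph{Cases} II.1--II.8, III.1, III.2.
Let $H_0,H_1$ be products of general linear groups, and write
$H_0\wr\gS_n=H_0^n\rtimes\gS_n$. Then
\begin{equation}
\label{eq:wreath}
\h^1(k,(H_0\wr\gS_n)\times H_1)=\Ex_n(k).
\end{equation}
Indeed, the fiber over the class of an \'etale algebra $E$ is non-empty and is a
quotient of $\h^1(k,\mathrm R_{E/k}H_0\times H_1)=\{1\}$.

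In II.1, II.6 and III.1 we take the points
\[
\sum_{i=1}^2e_i\otimes e_i\otimes e_i,\qquad
(e_1\wedge e_2)\otimes e_1+(e_3\wedge e_4)\otimes e_2,\qquad
\sum_{i=1}^3e_i\otimes e_i\otimes v_i,
\]
where the $e_i$ are standard basis vectors, $v_1,v_2$ is a basis of $\bn2$ and
$v_3=-v_1-v_2$. These are pencils of matrices with $n=2,2,3$ singular members,
and $\gS_n$ acts by permuting the summands. An element of the stabilizer which
fixes each singular member up to a scalar preserves their kernels. So it is
diagonal, or block diagonal in II.6, and in III.1 it is scalar on $\bn2$.
The stabilizers are therefore
\[
\gl_1^2\wr\gS_2,\qquad\gl_2\wr\gS_2,\qquad(\gl_1\wr\gS_3)\times\gl_1 .
\]

In II.2, II.3 and III.2 we add vectors with all coordinates $1$, and in II.7 we
add the $4\times2$ matrix with two blocks $I_2$. Each of these forces the
diagonal entries (or blocks) of one factor to be equal. The stabilizers in these
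four cases are
\[
(\gl_1\wr\gS_2)\times\gl_1,\qquad\gS_2\times\gl_1^2,\qquad
\gS_3\times\gl_1^2,\qquad\gS_2\times\gl_2 .
\]
All seven orbits are open by dimension, and \eqref{eq:H1} and \eqref{eq:wreath}
apply.

In II.4 and II.5 we use the last $\gl_2$ to make the component in
$\bn2\otimes\bn2'''$ the unit matrix. This identifies $\bn2'''$ with $\bn2^*$
and leaves II.1 and II.2. The Castling transform reduces II.8 to II.6.

\smallskip
\emph{Cases} II.9, II.10.
By I.3 we may take the first component to be an isomorphism of $\bn3^*$ onto
$\mathfrak{sl}_2\subset\m_2$. Its stabilizer acts on the subspaces of
$\mathfrak{sl}_2$ through conjugation by $\gl_2$, over $k$ as well as over
$\kb$. The second component is a non-degenerate line in $\mathfrak{sl}_2$, or
the plane orthogonal to one. Such lines correspond to the quadratic \'etale
subalgebras of $\m_2(k)$. Every quadratic \'etale algebra embeds in $\m_2(k)$,
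uniquely up to conjugacy.

\smallskip
\emph{Cases} V, IV.1.
Identify $\bn4$ with $\m_2$ and $Q_0$ with the determinant, so that
$H=\go(Q_0)^\circ$ is the image of $\gl_2\times\gl_2$. With respect to the
Pfaffian, $\wedge^2\bn4$ is the orthogonal sum of two non-degenerate $H$-stable
subspaces $N,N'$ of dimension $3$. The stabilizer of $N$ in
$\pgl_4=\mathrm{PSO}_6$ is $\mathrm S(\mathrm O_3\times\mathrm O_3)/\{\pm1\}$,
which is connected of dimension $6$. So its stabilizer in $\gl_4$ is $H$, and
its orbit is open in the Grassmannian.

A rational point of $\gl_4/H$ is a smooth quadric surface $Q=0$ over $k$ with a
Galois stable ruling. Such a ruling exists if and only if $Q$ has square
discriminant, that is, if and only if $\go(Q)^\circ$ is an inner form of $H$.
A reflection defined over $k$ exchanges the two rulings. So the rational orbits
are the similarity classes of forms of square discriminant. Such a form is
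similar to the norm form of a quaternion algebra $B$. The adjoint group of
$\go(Q)^\circ$ is then $\pgl_1(B)^2$, which determines $B$. Hence
$Q\mapsto\go(Q)^\circ$ is a bijection from these classes to $\IQF_4(k)$.

In IV.1 we add the vector $I_2\in\m_2$. The stabilizer of its line in $H$ is
$\gl_1\times\pgl_2$. The orbit is open, and \eqref{eq:H1} applies.

\smallskip
\emph{Case} IV.2. Let $H\subset\gl_5\times\gl_3$ be the stabilizer of
\[
t_1(e_1\wedge e_2+e_3\wedge e_4)+t_2(e_2\wedge e_3+e_4\wedge e_5)
+t_3(e_1\wedge e_5+e_2\wedge e_4).
\]
The Pfaffians are $t_1^2$, $t_2^2$, $t_1t_3$, $t_2t_3$, $t_1t_2+t_3^2$. Their
annihilator is spanned by a split non-degenerate ternary symmetric form. So $H$
maps to the projective orthogonal group $\pgl_2$ of this form. By
Lemma \ref{lem:pfaff} the kernel is $\{(sI_5,s^{-2}I_3)\}\cong\gl_1$. Since
$\dim H\ge34-30=4$, the map is surjective and the orbit is open. The character
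$\det g_1\det g_2$ equals $s^{-1}$ on the kernel. Hence
$H\cong\gl_1(\kb)\times\pgl_2(\kb)$ as groups with Galois action, and
\eqref{eq:H1} applies.
\end{proof}

\section{Non-empty strata}
\label{sec:nonempty}

For a flat $F\ne0$, let $h_F\in F$ be the vector such that
$\lan h_F,v\ran=2\deg v$ for all $v\in F$. Its degree
$d=\frac12\lan h_F,h_F\ran$ is positive. We put $\be_F=\pi(h_F)/d$. By
\eqref{eq:pi},
\begin{equation}
\label{eq:betaF}
\be_F\cdot\be_F=\frac2d-\frac1{20},\qquad
F(\be_F)=\{v\mid\lan h_F,v\ran=2\deg v\}\supset F .
\end{equation}
So $\be_F$ determines $h_F$, and $\be_F$ is the point of the affine space
$\pi(\{v\in F\mid\deg v=1\})$ closest to the origin. In particular $\be_F=0$
for $F=\Lambda_\Q$.

We first work over $\C$. Let $\fe=\bigoplus\fe_i$ be the Lie algebra with root
system $\Delta$, graded by the degree. We identify its Cartan subalgebra with
$\Lambda\otimes\C$. Then $G/K$ is the Levi subgroup of $\mathrm{Aut}(\fe)$ with
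Lie algebra $\fe_0$, and $V\cong\fe_1$. We use the graded Jacobson--Morozov
theorem \cite{Vin}: in a $\Z$-graded complex semi-simple Lie algebra, a non-zero
element $x$ of degree $1$ belongs to an $\mathfrak{sl}_2$-triple $(x,h,y)$ with
$h$ of degree $0$ and $y$ of degree $-1$. The argument of the next lemma is
Vinberg's.

\begin{lem}
\label{lem:C}
Let $F\neq0$ be a flat. Over $\C$ the following hold.
\begin{itemize}
\item[(1)] If $x$ is distinguished for $F$, then it belongs to an
$\mathfrak{sl}_2$-triple $(x,h_F,y)$, its $\Lb_F$-orbit is open in $V_F$, and
its stabilizer in $\Lb_F$ is finite.
\item[(2)] $\Lb_F$ has finitely many orbits in $V_F$.
\item[(3)] If $F$ is balanced, then it has a distinguished point.
\end{itemize}
\end{lem}

\begin{proof}
(1) The root spaces of $\Delta\cap F$ generate a graded semi-simple subalgebra
$\mathfrak s$, with $\mathfrak s_0=\mathrm{Lie}\,\Lb_F$ and
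$\mathfrak s_1=V_F$. The element $h_F$ acts on $\mathfrak s_i$ by $2i$. Choose a
graded triple $(x,h,y)$ in $\mathfrak s$. The centralizer $\mathfrak c$ of $x$
in $\mathfrak s_0$ consists of nilpotent elements, and it contains the
semi-simple element $h-h_F$. So $h=h_F$. By the representation theory of
$\mathfrak{sl}_2$, we have $[\mathfrak s_0,x]=\mathfrak s_1$, and $\mathfrak c$
is the centralizer of the triple. Thus $\mathfrak c$ is reductive in
$\mathfrak s$, and therefore zero.

(2) There are finitely many flats, so this follows from (1) and
Lemma \ref{lem:dist}.

(3) By (2) there is an open orbit. Its stabilizers are finite because
$\delta(F)=0$.
\end{proof}

\begin{prop}
\label{prop:nonempty}
Let $F,F'$ be non-zero balanced flats.
\begin{itemize}
\item[(1)] $Z_{\be_F}^\sst\ne\emptyset$ in every characteristic.
\item[(2)] If $\be_F=\be_{F'}$, then $F$ and $F'$ are $\weyl$-conjugate.
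\end{itemize}
\end{prop}

\begin{proof}
Put $\be=\be_F$, and let $x$ be a complex point distinguished for $F$. Let
$\fe(j)$ be the $j$-eigenspace of $\ad h_F$. By \eqref{eq:betaF}, we have
$Z_\be=\fe_1\cap\fe(2)$ and $\mathrm{Lie}(M_\be/K)=\fe_0\cap\fe(0)$.

(1) We use the standard determinants attached to an $\mathfrak{sl}_2$-triple
(cf.\ \cite{Kac}). For $z\in Z_\be$ put
\[
\psi(z)=\prod_{j>0}\det\bigl((\ad z)^j:\fe(-j)\to\fe(j)\bigr)^j .
\]
Then $\psi(x)\neq0$ by Lemma \ref{lem:C} (1). The polynomial $\psi$ is
homogeneous of positive degree. It is a relative invariant of $M_\be$ with
character $\sum_{\alpha\in\Delta}\lan\alpha,h_F\ran\alpha$. As $\Delta$ is
irreducible, this character is a multiple of $h_F$, so it is trivial on
$G_{\st,\be}$.

The relative invariants with this character are the solutions of a system of
linear equations over $\Q$. So one of them has coprime integer coefficients.
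Its reduction to any field is a non-zero relative invariant with the same
character.

(2) The map $\ad x:\fe(0)\to\fe(2)$ is surjective and raises the degree by one.
So $M_\be x$ is open in $Z_\be$. The same holds for a complex point $x'$
distinguished for $F'$. Hence $x$ and $x'$ are $G$-conjugate, and so are the
maximal tori $T_F$ and $T_{F'}$ of their stabilizers. Subtori of $T$ which are
$G$-conjugate are $\weyl$-conjugate.
\end{proof}

\section{Empty strata}
\label{sec:empty}

In this section the characteristic is arbitrary. We use the theorem of
Matsushima and Richardson \cite{Ri}: if an orbit of a reductive group is affine,
then its stabilizers have reductive identity component.

\begin{prop}
\label{prop:empty}
$Z_\be^\sst$ is empty unless $\be=\be_F$ for some non-zero balanced flat $F$.
\end{prop}

\begin{proof}
Suppose that $Z_\be^\sst\ne\emptyset$. The closure of a $G_{\st,\be}$-orbit
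contains a closed orbit, on which the invariants take the same values. So some
$z\in Z^\sst_\be$ has a closed $G_{\st,\be}$-orbit in $Z_\be$. Let $H$ be its
stabilizer in $M_\be$. The group $(H\cap G_{\st,\be})^\circ$ is reductive and
$M_\be/G_{\st,\be}$ is a torus, so $H^\circ$ is reductive.

By Lemma \ref{lem:dist}, we may assume that $z$ is distinguished for a flat
$F\subset F(\be)$. Its stabilizer in $L_F$ is the centralizer in $H$ of the
maximal torus $T_F$, and so has identity component $T_F$. Therefore
$\dim\Lb_F\le\dim V_F$, and $F$ is balanced by Proposition \ref{prop:flats}.

Since $z$ is semi-stable, $F\neq0$ and $\be$ lies in
$\pi(\{v\in F\mid\deg v=1\})$. Since $F\subset F(\be)$, it is the point of this
affine space closest to the origin. So $\be=\be_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By Propositions \ref{prop:nonempty} and \ref{prop:empty}, the map
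$F\mapsto\be_F$ is a bijection from the $\weyl$-orbits of non-zero balanced
flats to the $\weyl$-orbits of vectors $\be$ with $Z_\be^\sst\neq\emptyset$.
There are $62$ of these by Proposition \ref{prop:flats}, and one of them is
$\be=0$.
\end{proof}

\section{Orbits over the algebraic closure}
\label{sec:geom}

In this section $p=\operatorname{ch}(k)\neq2$. We show that each non-empty
stratum is a single orbit over $\kb$.

Let $F$ be a flat. The unipotent classes of $\Lb_F$ are those of $L_F$. They are
given by one Jordan type for each block, and their dimensions do not depend on
the field. For a unipotent element $u$, with class $C$ and fixed space $V_F^u$,
we put
\[
\delta(F,u)=\dim\Lb_F-\dim C-\dim V_F^u .
\]
Let $x\in V_F^u$ have orbit $O$ and stabilizer $H$ under $\Lb_F$. We compute the
dimension of $\{(g,y)\in C\times O\mid gy=y\}$ from its two projections. This
familiar count gives
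\begin{equation}
\label{eq:count}
\dim H-\dim(C\cap H)=\delta(F,u)+\bigl(\dim V_F^u-\dim(O\cap V_F^u)\bigr).
\end{equation}

\begin{lem}
\label{lem:ineqC}
Over $\C$ we have $\delta(F,u)\geq1$ for every unipotent $u\ne1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:C} (2), we can choose $x$ so that $O\cap V_F^u$ is dense in
$V_F^u$. Suppose that $\delta(F,u)\le0$. Then $\dim(C\cap H)=\dim H$ by
\eqref{eq:count}. In characteristic $0$ all unipotent elements of $H$ lie in
$H^\circ$. So $H^\circ$ is unipotent and contains $u\ne1$. This contradicts
Lemma \ref{lem:C} (1).
\end{proof}

Let $J_n$ be the module given by a unipotent Jordan block of size $n$.

\begin{lem}
\label{lem:ineqp}
Over $\kb$ we have $\delta(F,u)\ge1$ for every unipotent $u\neq1$, except
possibly in the following cases, where $\delta(F,u)\ge0$.
\begin{itemize}
\item[(a)] $p=3$, $u$ has Jordan type $(3,2)$ on $\aff^5$ and $(3,1)$ on
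$\aff^4$, and $V_F$ contains the corresponding summand
$J_3\otimes J_2\otimes J_3$ of $V$.
\item[(b)] $p=5$, $u$ has Jordan types $(5)$ and $(4)$, and $V_F=V$.
\end{itemize}
\end{lem}

\begin{proof}
We compare $\dim V_F^u$ with its value over $\C$. As a module for $u$, the space
$V_F$ is a direct sum of terms $N\otimes J_c$ with $c\le4$. Here $N$ is
$J_a\otimes J_b$ with $a+b\le5$, or $\wedge^2J_a$ with $a\le5$. The fixed space
of $J_n\otimes J_c\cong\mathrm{Hom}(J_c,J_n)$ has dimension $\min(n,c)$ over
every field. So only the Jordan type of $N$ matters. A non-zero $N$ is a single
block, apart from the following four modules.
\[
\begin{array}{c|cccc}
N&J_2\otimes J_2&\wedge^2J_4&J_2\otimes J_3&\wedge^2J_5\\ \hline
\text{Jordan type}&(3,1)&(5,1)&(4,2)&(7,3)\\
\text{exception}&&&(3,3)\text{ if }p=3&(5,5)\text{ if }p=5
\end{array}
\]

To verify the table, let $ue_i=e_i+e_{i+1}$ and grade $N$ by the sum of the
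indices. The leading term of $u-1$ is the derivation $e_i\mapsto e_{i+1}$. Under
this derivation $N$ is generated by $e_1\otimes e_1,\,e_2\otimes e_1$ or by
$e_1\wedge e_2,\,e_2\wedge e_3$, so there are at most two blocks. For
$r=2,4,3,6$ respectively, $(u-1)^{r+1}=0$, and $(u-1)^r$ sends the lowest basis
vector to $2,2,3,5$ times the highest one. This gives the types when $p$ does
not divide that number. In the two exceptions $(u-1)^p=0$ and $\dim N=2p$.

Replacing $(4,2)$ by $(3,3)$ changes $\sum_n\min(n,c)$ only for $c=3$. Replacing
$(7,3)$ by $(5,5)$ changes it only for $c=4$. In both cases the sum increases by
one, and at most one term $N\otimes J_c$ is affected. Now apply
Lemma \ref{lem:ineqC}.
\end{proof}

\begin{prop}
\label{prop:finite}
If $x$ is distinguished for a flat $F$, then its stabilizer $H$ in $\Lb_F$ is
finite.
\end{prop}

\begin{proof}
Suppose not. Since $H^\circ$ is unipotent, the class $C$ of some unipotent
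$u\ne1$ meets $H^\circ$ in a dense subset. By \eqref{eq:count} and
Lemma \ref{lem:ineqp}, we are in case (a) or (b), $\delta(F,u)=0$, and
\begin{equation}
\label{eq:dense}
\text{the orbit of $x$ meets $V_F^u$ in a dense subset.}
\end{equation}

In case (a), put $v_1=e_4$, $v_2=e_5$, $v_3=-e_4-e_5$. We may assume that $u$
permutes each of the triples $(e_1,e_2,e_3)$, $(v_1,v_2,v_3)$, $(f_1,f_2,f_3)$
cyclically and fixes $f_4$. Then $u$ fixes
\[
y_0=\sum_{i=1}^3(e_i\wedge v_i)\otimes f_i,\qquad
y=y_0+(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1+e_4\wedge e_5)\otimes f_4 .
\]
In case (b), put $f_5=-f_1-\dots-f_4$. We may assume that $u$ permutes the $e_i$
and the $f_i$ cyclically. Then $u$ fixes
\[
y=\sum_{i\in\Z/5\Z}(e_i\wedge e_{i+1})\otimes f_i .
\]

Suppose first that $V_F=V$. In case (a) the Pfaffians of $y$ are, up to sign,
\[
t_4^2-t_1t_2,\quad t_4^2-t_2t_3,\quad t_4^2-t_3t_1,\quad
t_4(t_1-t_3),\quad t_4(t_2-t_3).
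\]
Their common zeros in $\p^3$ are the first three coordinate points and
$(1:1:1:\pm1)$. In case (b) the Pfaffians are the $t_it_{i+2}$, where
$t_1+\dots+t_5=0$. Their common zeros are the cyclic shifts of $(1:-1:0:0:0)$.
In both cases the Pfaffians are linearly independent, and their zeros are five
points in general position. So $G_y^\circ$ acts on $\aff^4$ by scalars, and
$G_y^\circ=K$ by Lemma \ref{lem:pfaff}. The points with finite stabilizer in
$G/K$ therefore form a non-empty open subset of $V^u$. This contradicts
\eqref{eq:dense}.

If $V_F\ne V$, we are in case (a), and the sizes of the blocks are $(3,2;4)$,
$(5;3,1)$ or $(3,2;3,1)$. In the first two cases $V_F$ is a single piece and
$\dim T_F=2$. The centralizer of $u$ in $L_F$ has dimension $11$ and $13$
respectively, and $V_F^u$ has dimension $8$ and $10$. So $\delta(F,u)=1$, a
contradiction.

In the last case, one piece of $V_F$ is a space of pencils of $3\times3$
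matrices. The pencil $y_0\in V_F^u$ has exactly three singular members. By
\eqref{eq:dense}, so has the pencil of $x$. Hence $H^\circ$ fixes three points
of $\p^1$ and acts trivially on $\p^1$. But elements of $C$ act non-trivially on
it, which is again a contradiction.
\end{proof}

\begin{cor}
\label{cor:single}
Every non-empty stratum is a single $G$-orbit over $\kb$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:dist}, every orbit contains a point $x$ which is distinguished
for some flat $F$. By Propositions \ref{prop:finite} and \ref{prop:flats}, $F$
is balanced and $x$ lies in the open orbit of $V_F$. So there are at most $63$
orbits. On the other hand, $\{0\}$, $V^\sst$ and the $61$ strata are $63$
disjoint non-empty $G$-stable sets.
\end{proof}

\section{Rational orbits (2)}
\label{sec:rat2}

We continue to assume that $\operatorname{ch}(k)\ne2$. Let $S_\be$ be a
non-empty stratum.

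\begin{lem}
\label{lem:reduce}
$Z_\be^\sst$ is the open $M_\be$-orbit in $Z_\be$, and
$G_k\backslash S_{\be\,k}\cong M_{\be\,k}\backslash Z^\sst_{\be\,k}$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:single} and Theorem \ref{thm:KKN} over $\kb$, the set
$Y_\be^\sst$ is a single $P_\be$-orbit. The group $U_\be$ acts trivially on
$(Z_\be\oplus W_\be)/W_\be$. It follows that $Z_\be^\sst$ is a single
$M_\be$-orbit, and that $U_\be z=z+W_\be$ for all $z\in Z_\be^\sst$.

Let $z$ be rational, and let $U'$ be its stabilizer in $U_\be$. Since
$\lambda_\be$ acts on $z$ by scalars, it normalizes $U'$ and contracts it to the
identity. So $U'$ is connected. A connected unipotent group over a perfect field
has trivial $\h^1$ \cite[III, \S2.1]{Se}. Hence $U_{\be\,k}z=z+W_{\be\,k}$, and
\[
G_k\backslash S_{\be\,k}\cong P_{\be\,k}\backslash Y^\sst_{\be\,k}
\cong M_{\be\,k}\backslash Z^\sst_{\be\,k}.\qedhere
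\]
\end{proof}

We call a piece \emph{special} if it is an edge whose three blocks all have size
at least $2$, or a loop at a vertex block of size at least $4$.

\begin{lem}
\label{lem:quiver}
If $Z_\be$ has no special piece, then $M_{\be\,k}\backslash Z^\sst_{\be\,k}$ is
a single point.
\end{lem}

\begin{proof}
Up to a character, each piece is the tensor product of at most two standard or
dual standard representations of distinct blocks of size at least $2$. We supply
each missing factor by a new one-dimensional space with its own $\gl_1$. The
pieces are then the edges of a graph whose nodes are these spaces. This graph is
a forest. Indeed, the Dynkin diagram of the vectors in
Lemma \ref{lem:pieces} (2) is a forest, and in it the lowest weight of a piece
is joined to a simple root of each of its blocks which acts as such a factor.

Working outward from one node of each tree, we replace some of the spaces by
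their duals so that each piece becomes the space of linear maps from one of its
nodes to the other. Thus $Z_\be$ is a space of representations of a quiver. The
action of $M_\be$ and the action by change of bases differ only by scalars on
the pieces. Both groups can scale the pieces independently over $k$: the first
by Lemma \ref{lem:pieces} (3), and the second because the quiver is a forest.
So the orbits, over $k$ and over $\kb$, are the isomorphism classes.

By the Noether--Deuring theorem, two representations over $k$ which are
isomorphic over $\kb$ are isomorphic over $k$. So $Z^\sst_{\be\,k}$ contains at
most one orbit. It is non-empty, by openness if $k$ is infinite and by Lang's
theorem if $k$ is finite.
\end{proof}

It remains to see which strata have a special piece. Table \ref{tab:strata}
lists the $61$ balanced flats other than $0$ and $\Lambda_\Q$, grouped as in the
proof of Proposition \ref{prop:flats}. As there, $X=\{1,2\}$, $Y=\{3,4\}$ and
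$Y'=\{3,4,5\}$. The subscript of a piece $P$ is its coefficient in
$h_F=\sum c_P\overline\gamma_P$, where $\overline\gamma_P$ is the mean of the
weights of $P$. The second column is this sum $h_F=(a;b)$. With $d=\sum b_l$, a
row is verified by checking the defining condition
\begin{equation}
\label{eq:check}
a_i+a_j+b_l=d+2
\end{equation}
for one weight $\vep_i+\vep_j+\eta_l$ of each listed piece.

For $\be=\be_F$, the pair $(M_\be,Z_\be)$ can be read off from the second
column, by \eqref{eq:betaF}. The blocks are the sets of indices with equal
entries in $a$ or in $b$, and the weights of $Z_\be$ are all the solutions of
\eqref{eq:check}. By Lemma \ref{lem:pieces} (3), we may discard the
one-dimensional pieces and let the other pieces be scaled independently, as in
Section \ref{sec:rat1}. The last column names the resulting space of
Proposition \ref{prop:small} if there is a special piece, and is blank otherwise.

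For example, for $h_F=(6,10,8,10,6;6,4,4,6)$ we have $d+2=22$. The solutions of
\eqref{eq:check} are $6+10+6$ and $10+8+4$. So
$Z_\be=\bn2\otimes\bn2'\otimes\bn2''\oplus\bn2\otimes\bn2'''$, which is II.4.

\newcommand{\rw}[3]{$#1$&$#2$&#3\\}
{\small
\begin{longtable}{|l|l|c|}
\caption{The non-empty strata}\label{tab:strata}\\
\hline
$F$&$h_F=(a;b)$&$Z_\be$\\ \hline
\endfirsthead
\hline
$F$&$h_F=(a;b)$&$Z_\be$\\ \hline
\endhead
\hline
\endfoot
\rw{12_1}{1,1,0,0,0;\ 1,0,0,0}{}
\rw{12_1\mid13_1}{2,1,1,0,0;\ 1,1,0,0}{}
\rw{12_2\mid34_2}{2,2,2,2,0;\ 2,2,0,0}{II.6}
\rw{12_1\mid13_1\mid23_1}{2,2,2,0,0;\ 1,1,1,0}{}
\rw{12_1\mid13_1\mid14_1}{3,1,1,1,0;\ 1,1,1,0}{}
\rw{12_2\mid23_1\mid34_2}{2,3,3,2,0;\ 2,1,2,0}{II.1}
\rw{12_3\mid13_3\mid45_4}{6,3,3,4,4;\ 3,3,4,0}{}
\rw{12_1\mid13_1\mid14_1\mid15_1}{4,1,1,1,1;\ 1,1,1,1}{}
\rw{12_1\mid13_1\mid14_2\mid23_2}{4,3,3,2,0;\ 1,1,2,2}{}
\rw{12_2\mid23_2\mid34_2\mid14_2}{4,4,4,4,0;\ 2,2,2,2}{II.8}
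\rw{12_6\mid23_4\mid34_4\mid45_6}{6,10,8,10,6;\ 6,4,4,6}{II.4}
\rw{12_3\mid13_3\mid14_1\mid45_4}{7,3,3,5,4;\ 3,3,1,4}{}
\rw{12_6\mid13_6\mid23_6\mid45_{10}}{12,12,12,10,10;\ 6,6,6,10}{}
\hline
\rw{12_1\;34_1}{1,1,1,1,0;\ 2,0,0,0}{I.1}
\rw{12_1\;34_1\mid13_1}{2,1,2,1,0;\ 2,1,0,0}{}
\rw{12_1\;34_2\mid15_2}{3,1,2,2,2;\ 3,2,0,0}{}
\rw{12_1\;34_1\mid13_1\mid14_1}{3,1,2,2,0;\ 2,1,1,0}{}
\rw{12_1\;34_1\mid13_2\mid24_2}{3,3,3,3,0;\ 2,2,2,0}{V}
\rw{12_1\;34_4\mid15_3\mid25_3}{4,4,4,4,6;\ 5,3,3,0}{I.2}
\rw{12_2\;34_2\mid15_2\mid35_2}{4,2,4,2,4;\ 4,2,2,0}{}
\rw{12_1\;34_2\mid13_1\mid15_2}{4,1,3,2,2;\ 3,1,2,0}{}
\rw{12_1\;34_3\mid13_3\mid25_4}{4,5,6,3,4;\ 4,3,4,0}{}
\rw{12_1\;34_1\mid13_1\mid14_2\mid23_2}{4,3,4,3,0;\ 2,1,2,2}{I.3}
\rw{12_2\;34_4\mid15_3\mid25_3\mid35_2}{5,5,6,4,8;\ 6,3,3,2}{}
\rw{12_1\;34_2\mid13_1\mid14_1\mid15_2}{5,1,3,3,2;\ 3,1,1,2}{}
\rw{12_1\;34_6\mid13_6\mid14_6\mid25_{10}}{13,11,12,12,10;\ 7,6,6,10}{}
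\rw{12_3\;34_1\mid13_1\mid14_3\mid35_4}{7,3,6,4,4;\ 4,1,3,4}{}
\rw{12_1\;34_4\mid13_4\mid24_6\mid15_6}{11,7,8,10,6;\ 5,4,6,6}{}
\rw{12_2\;34_2\mid13_1\mid15_2\mid35_2}{5,2,5,2,4;\ 4,1,2,2}{}
\rw{12_3\;34_2\mid14_3\mid15_2\mid35_4}{8,3,6,5,6;\ 5,3,2,4}{}
\rw{12_5\;34_5\mid24_9\mid15_8\mid35_8}{13,14,13,14,16;\ 10,9,8,8}{}
\rw{12_1\;34_6\mid13_4\mid15_4\mid25_6}{9,7,10,6,10;\ 7,4,4,6}{}
\hline
\rw{12_2\;34_1\mid23_1\;45_2}{2,3,2,3,2;\ 3,3,0,0}{I.3}
\rw{12_3\;34_1\mid23_1\;45_4\mid13_3}{6,4,5,5,4;\ 4,5,3,0}{}
\rw{12_2\;34_1\mid23_2\;45_2\mid14_2}{4,4,3,5,2;\ 3,4,2,0}{}
\rw{12_2\;34_3\mid23_3\;45_2\mid15_4}{6,5,6,5,6;\ 5,5,4,0}{II.9}
\rw{12_2\;34_1\mid23_1\;45_2\mid24_1}{2,4,2,4,2;\ 3,3,1,0}{I.3}
\rw{12_6\;34_1\mid23_1\;45_6\mid13_4\mid35_4}{10,7,10,7,10;\ 7,7,4,4}{II.10}
\rw{12_2\;34_4\mid23_4\;45_2\mid14_6\mid25_6}{8,12,8,12,8;\ 6,6,6,6}{I.4}
\rw{12_2\;34_6\mid23_6\;45_2\mid15_{10}\mid24_6}{12,14,12,14,12;\ 8,8,10,6}{II.9}
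\rw{12_3\;34_1\mid23_2\;45_4\mid13_3\mid14_2}{8,5,6,7,4;\ 4,6,3,2}{}
\rw{12_5\;34_5\mid23_1\;45_8\mid13_9\mid25_8}{14,14,15,13,16;\ 10,9,9,8}{}
\rw{12_3\;34_3\mid23_3\;45_4\mid13_3\mid15_4}{10,6,9,7,8;\ 6,7,3,4}{}
\rw{12_4\;34_1\mid23_1\;45_6\mid13_6\mid24_4}{10,9,8,11,6;\ 5,7,6,4}{}
\rw{12_2\;34_4\mid23_6\;45_2\mid14_4\mid15_6}{12,8,10,10,8;\ 6,8,4,6}{}
\rw{12_2\;34_1\mid23_2\;45_2\mid14_2\mid24_1}{4,5,3,6,2;\ 3,4,2,1}{}
\hline
\rw{12_2\;34_3\mid23_3\;45_2\mid15_4\;24_1}{6,6,6,6,6;\ 5,5,5,0}{IV.2}
\rw{12_4\;34_3\mid23_3\;45_6\mid15_4\;24_4\mid13_6}{14,11,12,13,10;\ 7,9,8,6}{}
\rw{12_2\;34_4\mid23_6\;45_2\mid15_6\;24_1\mid14_4}{12,9,10,11,8;\ 6,8,7,4}{}
\hline
\rw{X3_4\mid X4_4\mid X5_4}{6,6,4,4,4;\ 4,4,4,0}{III.1}
\rw{X3_4\mid X4_4\mid X5_4\mid12_1}{7,7,4,4,4;\ 4,4,4,1}{III.1}
\rw{X3_4\mid X4_4\mid X5_4\;34_1}{6,6,5,5,4;\ 4,4,5,0}{II.2}
\rw{X3_4\mid X4_4\mid X5_4\;34_2\mid12_2}{8,8,6,6,4;\ 4,4,6,2}{II.2}
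\rw{X3_7\mid X4_{10}\mid X5_7\mid35_6}{12,12,13,10,13;\ 7,10,7,6}{II.2}
\rw{X3_7\mid X4_{10}\mid X5_7\mid12_1\;35_6}{13,13,13,10,13;\ 7,10,7,7}{IV.1}
\rw{X3_7\mid X4_{10}\mid X5_7\;34_1\mid35_6}{12,12,14,11,13;\ 7,10,8,6}{}
\rw{X3_7\mid X4_{10}\mid X5_7\;34_2\mid12_2\;35_6}{14,14,15,12,13;\ 7,10,9,8}{}
\rw{[X3_{14}\;45_6]^2\mid X4_9\mid X5_9}{16,16,14,15,15;\ 10,10,9,9}{II.5}
\rw{[XY_{20}]^2\mid X5_8\mid Y5_8}{14,14,14,14,16;\ 10,10,8,8}{II.7}
\rw{[XY_{20}]^2\mid X5_8\;34_1\mid Y5_8}{14,14,15,15,16;\ 10,10,9,8}{II.3}
\rw{[XY'_{30}]^3\mid Y'Y'_9}{15,15,16,16,16;\ 10,10,10,9}{III.2}
\end{longtable}
}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By Lemma \ref{lem:reduce}, we need the rational orbits in the open orbit of
$(M_\be,Z_\be)$. The $36$ rows with a blank last column give a single point, by
Lemma \ref{lem:quiver}. Among the other $25$ rows, the cases I, II, III, IV, V
of Proposition \ref{prop:small} occur $6$, $13$, $3$, $2$, $1$ times
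respectively. So there are $36+6=42$ strata of type SP, $13$ of type
$\Ex_2(k)$, $3$ of type $\Ex_3(k)$, $2$ of type $\Prg_2(k)$ and one of type
$\IQF_4(k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
P.~Bala and R.W. Carter.
Classes of unipotent elements in simple algebraic groups I.
{\em Math. Proc. Cambridge Philos. Soc.}, 79:401--425, 1976.

\bibitem{Bou}
N.~Bourbaki.
{\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
Hermann, Paris, 1968.

\bibitem{CP}
M.C. Clarke and A.~Premet.
The Hesselink stratification of nullcones and base change.
{\em Invent. Math.}, 191:631--669, 2013.

\bibitem{Kac}
V.G. Kac.
Some remarks on nilpotent orbits.
{\em J. Algebra}, 64:190--213, 1980.

\bibitem{Kaw}
N.~Kawanaka.
Orbits and stabilizers of nilpotent elements of a graded semisimple Lie algebra.
{\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 34:573--597, 1987.

\bibitem{Oz}
I.~Ozeki.
On the microlocal structure of the regular prehomogeneous vector space
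associated with $\spl(5)\times\gl(4)$.
{\em Publ. Res. Inst. Math. Sci.}, 26:539--584, 1990.

\bibitem{PT}
A.~Premet and A.R. Thomas.
Hesselink strata and closure orders in exceptional groups and Lie algebras.
arXiv:2612.30192, 2026.

\bibitem{Ri}
R.W. Richardson.
Affine coset spaces of reductive algebraic groups.
{\em Bull. London Math. Soc.}, 9:38--41, 1977.

\bibitem{SK}
M.~Sato and T.~Kimura.
A classification of irreducible prehomogeneous vector spaces and their
relative invariants.
{\em Nagoya Math. J.}, 65:1--155, 1977.

\bibitem{Se}
J.-P. Serre.
{\em Galois cohomology}.
Springer-Verlag, Berlin, 1997.

\bibitem{TY0}
K.~Tajima and A.~Yukie.
Stratification of the null cone in the non-split case.
{\em Comment. Math. Univ. St. Pauli}, 63:261--276, 2014.

\bibitem{TY1}
K.~Tajima and A.~Yukie.
On the GIT stratification of prehomogeneous vector spaces I.
{\em Comment. Math. Univ. St. Pauli}, 68:1--48, 2020.

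\bibitem{TY3}
K.~Tajima and A.~Yukie.
On the GIT stratification of prehomogeneous vector spaces III.
arXiv:2009.04031.

\bibitem{Vin}
E.B. Vinberg.
Classification of homogeneous nilpotent elements of a semisimple graded
Lie algebra.
{\em Selecta Math. Soviet.}, 6:15--35, 1987.

\bibitem{WY}
D.J. Wright and A.~Yukie.
Prehomogeneous vector spaces and field extensions.
{\em Invent. Math.}, 110:283--314, 1992.

\bibitem{Yu}
A.~Yukie.
Prehomogeneous vector spaces and ergodic theory III.
{\em J. Number Theory}, 70:160--183, 1998.

\end{thebibliography}

\end{document}
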